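\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\F{\mathbb{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cQ{\mathcal{Q}}

\title{Tur\'an numbers for Berge-$K_{s,t}$ and the Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex_r(n,\textup{Berge-}K_{s,t})$ be the largest size of an $r$-graph on $n$ vertices with no Berge copy of $K_{s,t}$. We prove that this function has order $n^{r-r(r-1)/(2s)}$ whenever $2\le r\le s+1$ and $t\ge 2^{9s/4+o(s)}$. The case $r=2$ says that the K\H{o}v\'ari--S\'os--Tur\'an bound is tight for $t\ge 4.76^s$ and large $s$, where the previous requirement, due to Bukh, was $t\ge 9^{s+o(s)}$. For the Zarankiewicz problem we lower the requirement from $3^{s+o(s)}$ to $2^{s+o(s)}$, and we show that the base $2$ is best possible for constructions that apply B\'ezout's theorem to hyperplane sections of a variety. We also give a construction for $r>s+1$. It shows that $\ex_r(n,\textup{Berge-}K_{3,t})=\Theta(n^2)$ for every $r\ge 3$ and all large $t$.
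\end{abstract}

\section{Introduction}

A \emph{Berge copy} of a graph $F$ is a hypergraph obtained by enlarging the edges of $F$ to distinct hyperedges \cite{gp}. We write $\ex_r(n,\textup{Berge-}F)$ for the largest number of edges in an $r$-uniform hypergraph, or $r$-graph, that has $n$ vertices and no Berge copy of $F$. For $r=2$ this is the Tur\'an number $\ex(n,F)$. A companion function is $\ex(n,K_r,F)$, the largest number of $r$-cliques in an $F$-free graph on $n$ vertices \cite{as}. The two are tied together by the inequalities
\begin{equation}\label{sandwich}
\ex(n,K_r,F)\le \ex_r(n,\textup{Berge-}F)\le \ex(n,K_r,F)+\ex(n,F).
\end{equation}
The first appears in work of Palmer, Tait, Timmons and Wagner \cite{pttw}, and the second is due to Gerbner and Palmer \cite{gp2}.

This paper concerns $F=K_{s,t}$. K\H{o}v\'ari, S\'os and Tur\'an \cite{kst} proved that $\ex(n,K_{s,t})=O(n^{2-1/s})$. Alon and Shikhelman \cite{as} extended this bound to cliques, and Palmer, Tait, Timmons and Wagner \cite{pttw} extended it to Berge hypergraphs.

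\begin{theorem}[\cite{kst,as,pttw}]\label{upper}
If $2\le r\le s\le t$, then $\ex(n,K_r,K_{s,t})$ and $\ex_r(n,\textup{Berge-}K_{s,t})$ are both $O(n^{r-\frac{r(r-1)}{2s}})$.
\end{theorem}

An $s$-clique in a $K_{s,t}$-free graph has fewer than $t$ common neighbors, so it lies in a bounded number of cliques. Together with \eqref{sandwich}, this gives
\begin{equation}\label{upper large}
\ex_r(n,\textup{Berge-}K_{s,t})=O(n^{(s+1)/2})\qquad\text{for all } r\ge s.
\end{equation}
In particular, Theorem \ref{upper} remains true for $r=s+1$.

The main question is when these bounds are tight. For $r=2$ this is one of the oldest open problems in extremal graph theory. The norm graphs of \cite{krs,ars} settle the range $t>(s-1)!$, and Bukh \cite{bukh} reduced the requirement to $t\ge 9^{s+o(s)}$. For $r\ge3$, norm graphs show that Theorem \ref{upper} is tight when $t>(s-1)!$ and either $r\le 4$ or $s\ge 2r-2$; see \cite{as,bmrs}. Ma, Yuan and Zhang \cite{myz} proved tightness for all $r\le s+1$ when $t$ is sufficiently large in terms of $r$ and $s$.

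Our first result covers every $r\le s+1$, and it enlarges the known range of $t$ already for graphs. Throughout the paper we put
\[
\kappa(s)=(50s^4)^{\lceil 3s^{2/3}\rceil}=2^{O(s^{2/3}\log s)}.
\]

\begin{theorem}\label{main}
Let $s\ge 2$ and $t>2^{\lceil 9s/4\rceil}\kappa(s)$. For every $r$ with $2\le r\le s+1$, both $\ex(n,K_r,K_{s,t})$ and $\ex_r(n,\textup{Berge-}K_{s,t})$ are
\[
\Theta\left(n^{r-\frac{r(r-1)}{2s}}\right).
\]
In particular, $\ex(n,K_{s,t})=\Theta(n^{2-1/s})$ if $s$ is large and $t\ge 4.76^s$.
\end{theorem}

In the Zarankiewicz problem only one orientation of $K_{s,t}$ is forbidden. Let $z(n;s,t)$ be the largest number of edges in a bipartite graph with $n$ vertices in each part such that any $s$ vertices of the first part have fewer than $t$ common neighbors. Again $z(n;s,t)=O(n^{2-1/s})$ by \cite{kst}, and Bukh \cite{bukh} proved that this is tight for $t\ge 3^{s+o(s)}$.

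\begin{theorem}\label{zar}
If $s\ge 2$ and $t>2^s\kappa(s)$, then $z(n;s,t)=\Theta(n^{2-1/s})$.
\end{theorem}

In the constructions of \cite{krs,ars,bukh}, and in ours, the vertices are points of an $s$-dimensional variety over $\F_q$. After a suitable embedding the neighborhoods are hyperplane sections, and a typical point lies on $\Omega(q^{s-1})$ of the hyperplanes. Isolated common points of $s$ hyperplanes are then counted by the degree of the variety. The next proposition shows that no argument of this kind can improve the base $2$ in Theorem \ref{zar}.

\begin{proposition}\label{barrier}
Let $X$ be an affine variety of dimension $s\ge2$ defined over $\F_q$, and let $x$ be a smooth $\F_q$-point of $X$. Suppose we are given more than $2sq^{s-2}$ hyperplanes through $x$, all defined over $\F_q$, and that $x$ is an isolated point of the intersection of $X$ with any $s$ of them. Then $\deg X\ge 2^{s-2}$.
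\end{proposition}

Our last result concerns $r>s+1$. Here random-like graphs of density $n^{-1/s}$ have too few cliques to match \eqref{upper large}. Indeed, the exponent $r-\frac{r(r-1)}{2s}$ is not even positive once $r>2s$. Zhang and Ge \cite{zg} showed that \eqref{upper large} is nevertheless tight for $s=2$ and large $t$. To our knowledge, it was not known to be tight in any case with $s\ge3$ and $r>s+1$.

\begin{theorem}\label{large r}
Let $2\le m\le s<r$ be integers with $m(m+1)\le 3(s+1)$. If $t>2(2m^2+mr+s)^m$, then
\[
\ex_r(n,\textup{Berge-}K_{s,t})\ge \ex(n,K_r,K_{s,t})=\Omega(n^{(m+1)/2}).
\]
\end{theorem}

Taking $m=s=3$, and using Theorem \ref{main} for $r=3$, we obtain the order of magnitude for $K_{3,t}$ in every uniformity.

\begin{corollary}
For every $r\ge3$ and all sufficiently large $t$, both $\ex(n,K_r,K_{3,t})$ and $\ex_r(n,\textup{Berge-}K_{3,t})$ are $\Theta(n^2)$.
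\end{corollary}

We do not settle the whole problem. For large $s$, Theorem \ref{large r} gives an exponent of about $\sqrt{3s}/2$ however large $r$ is, but it does not match \eqref{upper large} for any $s\ge4$. The range in which $t$ is subexponential in $s$ also remains open.

All of our constructions use random polynomials, a method developed in \cite{bbk,bukh15}. From Bukh \cite{bukh} we take two ideas. One is to combine many equations of low degree with a few of high degree. The other is to use a random variety whose small subsets impose independent conditions on polynomials. His low-degree equations are cubic, and our main new tool, Lemma \ref{key}, makes it possible to work with essentially quadratic ones. In Theorem \ref{zar} we give each vertex its own random polynomial, as Conlon \cite{conlon} did. Theorem \ref{large r} restricts a polar space to a random variety. Related restrictions of incidence graphs were used by Pohoata, Tidor and Yu \cite{pty} and by Janzer, Longbrake and Yepremyan \cite{jly} to find many complete bipartite subgraphs in $K_{2,t}$-free and $K_{3,t}$-free graphs.

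Section \ref{prelim} collects the algebraic facts that we need, and Section \ref{systems} proves Lemma \ref{key}. In Section \ref{small r} we prove Theorems \ref{main} and \ref{zar} and Proposition \ref{barrier}. Section \ref{polar} is devoted to Theorem \ref{large r}.

\section{Notation and preliminaries}\label{prelim}

In our constructions $q$ is a large prime. Asymptotic notation refers to $q\to\infty$ with all other parameters fixed. By Bertrand's postulate and the addition of isolated vertices, a construction on $O(q^k)$ vertices for every large prime $q$ gives a bound of the same order for every large $n$.

Polynomials have coefficients in $\F_q$ unless we say otherwise. A \emph{random} polynomial from a given space is a uniformly chosen one, and different random polynomials are chosen independently. We write $Z(f_1,\dots,f_k)$ for the set of common zeros over the algebraic closure $\overline{\F}_q$. Components, dimension and isolated points also refer to $\overline{\F}_q$. A point is \emph{rational} if its coordinates are in $\F_q$.

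The \emph{degree} of an algebraic set is the sum of the degrees of its irreducible components. It is therefore at least the number of components. We use B\'ezout's inequality (see \cite{heintz,fulton}) in the following form: if $f$ is a polynomial over $\overline{\F}_q$ of degree at most $D$, where $D\ge1$, then
\begin{equation}\label{bezout}
\deg (Z\cap Z(f))\le D\deg Z
\end{equation}
for every algebraic set $Z$.

The next two lemmas are standard.

\begin{lemma}\label{vanish}
Let $f$ be a random polynomial from a finite-dimensional space $\mathcal{P}$.
\begin{enumerate}
\item[(i)] If $\mathcal{P}$ contains $k$ polynomials that are linearly independent as functions on a set $W$, then $f$ vanishes on $W$ with probability at most $q^{-k}$.
\item[(ii)] If $\mathcal{P}$ contains all polynomials of degree at most $D$, then the values of $f$ at any $D+1$ or fewer distinct rational points are independent and uniform.
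\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the polynomials vanishing on $W$ form a subspace of codimension at least $k$. For (ii), given one of the points, there is a product of at most $D$ affine functions that is nonzero there and zero at the others. So the evaluation map is a linear surjection.
\end{proof}

\begin{lemma}\label{cut}
Let $Z$ be an algebraic set of dimension at most $k$ and degree $O(1)$. Let $P_1,\dots,P_k$ be random polynomials of degree at most $D$. With probability $1-O(q^{-D-1})$, the set $Z\cap Z(P_1,\dots,P_k)$ is finite, and then it has at most $D^k\deg Z$ points.
\end{lemma}
\begin{proof}
Reveal the polynomials one at a time. By \eqref{bezout}, the current intersection always has $O(1)$ components. On a component of positive dimension some coordinate $x_j$ is nonconstant, so $1,x_j,\dots,x_j^D$ are linearly independent there. By Lemma \ref{vanish}, the next polynomial vanishes on such a component with probability $O(q^{-D-1})$. If this never happens, the dimension drops at each step until the set is finite. The last assertion follows from \eqref{bezout}.
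\end{proof}

\section{Random systems of nearly quadratic equations}\label{systems}

We will take a union bound over $q^{\Theta(s^2)}$ sets of $s$ vertices. A random quadratic polynomial can vanish on a given $k$-dimensional variety with probability as large as $q^{-\binom{k+2}{2}}$, which is too large for this purpose when $k=o(s)$. To get around this, we allow high degree in $o(s)$ of the variables. This has little effect on the B\'ezout bound, and it takes care of every variety on which those variables are not all constant. Once they are fixed, the system is overdetermined, so many unlikely events must occur together before it can fail.

Fix $s\ge2$, and set
\[
h=\lceil 3s^{2/3}\rceil,\qquad \ell=5s^2,\qquad d=2\ell .
\]
Note that $5\le h\le 3s$ and $\kappa(s)=2^h\ell^{2h}$. Given $b>h$, write $z=(x_1,\dots,x_h)$ for the first $h$ of the variables $x_1,\dots,x_b$. Let $\cL_b$ be the space spanned by the monomials of degree at most $2$ in all $b$ variables together with the monomials of degree at most $d$ in $z$.

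\begin{lemma}\label{key}
Let $f_1,\dots,f_{b-h}$ be random polynomials from $\cL_b$, and let $P_1,\dots,P_h$ be random polynomials of degree at most $d$ in $x_1,\dots,x_b$. With probability $1-O(q^{-8s^2})$, these $b$ polynomials have at most $2^{b-h}\kappa(s)$ common zeros in $\F_q^b$.
\end{lemma}
\begin{proof}
Let $Z_i=Z(f_1,\dots,f_i)$, so that $Z_0$ is the whole space, and let
\[
Z=Z_{b-h}\cap Z(P_1,\dots,P_h).
\]
Call an irreducible variety \emph{vertical} if $z$ is constant on it, and \emph{horizontal} otherwise. We first show that, with the stated probability, every rational point of $Z$ is isolated in $Z$.

\medskip
\noindent\emph{Horizontal components.}
On a horizontal variety the functions $1,x_j,\dots,x_j^d$ are linearly independent for some $j\le h$, and they belong to $\cL_b$. By Lemma \ref{vanish} and \eqref{bezout}, with probability $1-O(q^{-d-1})$ there is no $i$ such that $f_{i+1}$ vanishes on a horizontal component of $Z_i$. Assume that this holds. A horizontal component of $Z_{i+1}$ lies in a component of $Z_i$, which must also be horizontal, and the inclusion is proper. By induction, horizontal components of $Z_i$ have dimension at most $b-i$. In particular, the union $Z^*$ of the horizontal components of $Z_{b-h}$ has dimension at most $h$.

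\medskip
\noindent\emph{Rational fibers.}
Fix $\zeta\in\F_q^h$, and let $\delta_i$ be the dimension of $Z_i\cap\{z=\zeta\}$. Thus $\delta_0=b-h$. On an irreducible variety of dimension greater than $h$, some $h+1$ coordinates are algebraically independent. The $\binom{h+3}{2}$ monomials of degree at most $2$ in these coordinates are then linearly independent. Hence, given any $f_1,\dots,f_i$ for which $\delta_i>h$, the probability that $\delta_{i+1}=\delta_i$ is $O(q^{-\binom{h+3}{2}})$.

If $\delta_{b-h}>h$, then the dimension stays above $h$ throughout and drops in at most $b-2h-1$ of the $b-h$ steps. So it fails to drop in at least $h+1$ steps. There are $O(1)$ ways to choose these steps and $q^h$ ways to choose $\zeta$. Therefore, except with probability
\[
O\left(q^{\,h-(h+1)\binom{h+3}{2}}\right)=O(q^{-h^3/2}),
\]
each of the sets $Z^\zeta=Z_{b-h}\cap\{z=\zeta\}$ with $\zeta\in\F_q^h$ has dimension at most $h$.

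\medskip
\noindent\emph{The last $h$ equations.}
Now reveal $P_1,\dots,P_h$, and apply Lemma \ref{cut} to $Z^*$ and to each $Z^\zeta$. Except with probability $O(q^{h-d-1})$, all of these sets meet $Z(P_1,\dots,P_h)$ in finite sets. Since $h^3/2\ge8s^2$ and $d+1-h\ge8s^2$, the total failure probability is $O(q^{-8s^2})$.

Assume that no failure occurs, and suppose that a rational point $w$ lies on a component $W$ of $Z$ of positive dimension. If $W$ is horizontal, then $W\subseteq Z^*$. If $W$ is vertical, then $W\subseteq Z^{\zeta}$ with $\zeta=z(w)\in\F_q^h$. Both are impossible, so every rational point of $Z$ is isolated.

\medskip
\noindent\emph{Counting the isolated points.}
Choose $\alpha\in\overline{\F}_q\setminus\F_q$, and define
\[
\pi(u_1,\dots,u_b)=(u_1,\dots,u_h,\,u_{h+1}^{\ell}+\alpha,\dots,u_b^{\ell}+\alpha).
\]
This map has finite fibers, and since $q$ is a prime larger than $\ell$, every rational point has exactly $\ell^{b-h}$ preimages. So each rational point of $Z$ gives $\ell^{b-h}$ isolated points of $\pi^{-1}(Z)$. The polynomials $f_i\circ\pi$ have degree at most $d$, and the polynomials $P_i\circ\pi$ have degree at most $d\ell$. By \eqref{bezout}, the number of rational points of $Z$ is at most
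\[
\frac{d^{b-h}(d\ell)^h}{\ell^{b-h}}=2^b\ell^{2h}=2^{b-h}\kappa(s).\qedhere
\]
\end{proof}

\section{The range $r\le s+1$}\label{small r}

In this section $h$, $d$ and $\cL_b$ are as in Section \ref{systems}.

\subsection{The Zarankiewicz problem and the proof of Theorem \ref{zar}}

\begin{proof}[Proof of Theorem \ref{zar}]
Let $b=s+h$. Choose random polynomials $P_1,\dots,P_h$ of degree at most $d$, and let $X$ be the set of their common zeros in $\F_q^b$. Let $Y$ be a set of $q^s$ further vertices. For each $y\in Y$ choose a random $f_y\in\cL_b$, and join $y$ to every $x\in X$ with $f_y(x)=0$.

By Lemma \ref{key} and a union bound, with probability $1-O(q^{-7s^2})$ any $s$ vertices of $Y$ have at most $2^s\kappa(s)<t$ common neighbors. By Lemma \ref{vanish}(ii), $|X|$ and the degree of a given $y$ are sums of pairwise independent indicator variables, with means $q^s$ and $q^{s-1}$ respectively. Chebyshev's and Markov's inequalities show that, with probability $1-o(1)$, we have $|X|\le2q^s$ and at least half of the vertices in $Y$ have degree at least $q^{s-1}/2$. Hence $z(2q^s;s,t)\ge q^{2s-1}/4$.
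\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
Take an equation over $\F_q$ for each hyperplane. Its differential at $x$ is a vector in the cotangent space of $X$, which we identify with $\F_q^s$. This space is covered by the $2$-dimensional subspaces containing a fixed nonzero vector, and there are $(q^{s-1}-1)/(q-1)\le 2q^{s-2}$ of these. So some $s$ of the differentials span a space of dimension at most $2$.

After an invertible linear change of the corresponding $s$ equations, $s-2$ of them vanish to order at least $2$ at $x$ as functions on $X$. The intersection multiplicity at an isolated common zero is at least the product of the orders of vanishing, and by B\'ezout's theorem it is at most $\deg X$; see \cite[Sections 12.2--12.4]{fulton}. Thus $\deg X\ge2^{s-2}$.
\end{proof}

\subsection{Independent sets of points and the proof of Theorem \ref{main}}

To forbid both orientations of $K_{s,t}$, we use a single symmetric polynomial. We must then ensure that distinct vertices still receive nearly independent equations.

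Call a set $S\subseteq\F_q^b$ \emph{independent} if every function $S\to\F_q$ is the restriction of a polynomial of degree at most $2$. A \emph{circuit} is a minimal set that is not independent. Every circuit has at least two points.

\begin{lemma}\label{circuits}
For $2\le j\le b$, the number of circuits of size $j$ in $\F_q^b$ is $O(q^{jb/2+j^2/8+3j/4})$.
\end{lemma}
\begin{proof}
Let $\{w_1,\dots,w_j\}$ be a circuit. There are scalars $\alpha_1,\dots,\alpha_j$ such that $\sum_i\alpha_if(w_i)=0$ for every $f$ of degree at most $2$, and by minimality we may take all of them to be nonzero. Let $U\subseteq\F_q^j$ be the row space of the $b\times j$ matrix with columns $w_1,\dots,w_j$. Taking $f$ to be a product of two coordinates shows that the nondegenerate bilinear form $\sum_i\alpha_iu_iv_i$ vanishes on $U\times U$. In particular, $k=\dim U$ is at most $j/2$.

We count the possible $U$, for given $\alpha_1,\dots,\alpha_j$ and $k$, by choosing an ordered basis. Suppose that $i<k$ vectors have been chosen. The next one lies in their orthogonal complement, which has dimension $j-i>j/2$. The quadratic form $\sum_a\alpha_au_a^2$ is not identically zero on this complement, so there are at most $2q^{j-i-1}$ choices. Each $U$ has $\Omega(q^{k^2})$ ordered bases, so there are $O(q^{k(j-k)-k(k+1)/2})$ choices for $U$.

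There are at most $q^j$ choices for the $\alpha_i$ and, given $U$, at most $q^{kb}$ choices for the matrix. The total exponent of $q$ is
\[
j+kb+k(j-k)-\frac{k(k+1)}{2}.
\]
This is increasing in $k$ on $[0,j/2]$, and at $k=j/2$ it equals $jb/2+j^2/8+3j/4$.
\end{proof}

From now on let
\[
c=\lceil 5s/4\rceil\qquad\text{and}\qquad b=s+c+h,
\]
and note that $b\le 6s$. Choose random $f_1,\dots,f_c\in\cL_b$ and random polynomials $P_1,\dots,P_h$ of degree at most $d$. Let $V$ be the set of their common zeros in $\F_q^b$.

\begin{lemma}\label{vertex set}
With probability $1-o(1)$, there is a set $V'\subseteq V$ of size $\lceil q^s/2\rceil$ in which every set of at most $s+1$ points is independent.
\end{lemma}
\begin{proof}
By Lemma \ref{vanish}(ii) and Chebyshev's inequality, $|V|=(1+o(1))q^s$ with probability $1-o(1)$.

Consider a circuit of size $j\le s+1$. Any $j-1$ of its points form an independent set, so each $f_i$ vanishes on it with probability at most $q^{-(j-1)}$. Each $P_i$ vanishes on it with probability $q^{-j}$. By Lemma \ref{circuits}, the expected number of circuits of size $j$ in $V$ is $O(q^{\theta})$, where
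\begin{align*}
\theta&=\frac{jb}{2}+\frac{j^2}{8}+\frac{3j}{4}-c(j-1)-hj\\
&=\frac{js}{2}+\frac{j^2}{8}+\frac{3j}{4}-c\left(\frac j2-1\right)-\frac{hj}{2}
\;\le\;\frac{5s}{4}-\frac{j(s-j+14)}{8}.
\end{align*}
Here we used $c\ge5s/4$ and $h\ge5$. The function $j(s-j+14)$ is concave in $j$, and its values at $j=2$ and $j=s+1$ are $2s+24$ and $13s+13$. So it is at least $2s+24$ in our range, and $\theta\le s-3$.

By Markov's inequality, with probability $1-o(1)$ the set $V$ contains at most $q^{s-1}$ circuits of size at most $s+1$. Delete one point from each, and choose $V'$ among the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are Theorem \ref{upper} and \eqref{upper large}. By \eqref{sandwich}, it suffices to construct a $K_{s,t}$-free graph with $O(q^s)$ vertices and $\Omega(q^{sr-\binom r2})$ copies of $K_r$.

Let $N=\dim\cL_b$, and let $\phi(x)\in\F_q^N$ be the column vector of values at $x$ of the monomials spanning $\cL_b$. Choose a uniformly random symmetric $N\times N$ matrix $A$ over $\F_q$, independently of the $f_i$ and $P_i$, and put
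\[
g(x,y)=\phi(x)^{\mathsf T}A\,\phi(y).
\]
If $\{y_1,\dots,y_j\}$ is independent, then $\phi(y_1),\dots,\phi(y_j)$ are linearly independent. Extending these vectors to a basis of $\F_q^N$ gives the following two facts.
\begin{enumerate}
\item[(a)] The $\binom j2$ values $g(y_i,y_{i'})$ with $i<i'$ are independent and uniform.
\item[(b)] The tuple $(g(\cdot,y_1),\dots,g(\cdot,y_j))$ is uniformly distributed on a subspace of $(\cL_b)^j$ of codimension $\binom j2$.
\end{enumerate}
By (b), any event about this tuple is at most $q^{\binom j2}$ times as likely as it would be for $j$ independent random polynomials from $\cL_b$.

Let $\mathcal{E}$ be the event that, for some independent set $\{y_1,\dots,y_s\}\subseteq\F_q^b$, the polynomials
\[
f_1,\dots,f_c,\quad g(\cdot,y_1),\dots,g(\cdot,y_s),\quad P_1,\dots,P_h
\]
have at least $t$ common rational zeros. We have $b-h=c+s=\lceil9s/4\rceil$, so $t>2^{b-h}\kappa(s)$. Lemma \ref{key} gives
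\[
\mathbb{P}(\mathcal{E})\le q^{bs}\cdot q^{\binom s2}\cdot O(q^{-8s^2})=O(q^{-3s^2/2}).
\]
By Markov's inequality and Lemma \ref{vertex set}, we can fix the $f_i$ and $P_i$ so that a set $V'$ as in that lemma exists and the conditional probability of $\mathcal{E}$ is at most $q^{-s^2}$. Fix $V'$ as well, so that only $A$ remains random.

Let $G$ be the graph on $V'$ in which distinct $x$ and $y$ are adjacent when $g(x,y)=0$. Any $s$ points of $V'$ form an independent set, so $G$ is $K_{s,t}$-free unless $\mathcal{E}$ occurs. Since $r\le s+1$, fact (a) shows that each $r$-subset of $V'$ is a clique with probability $q^{-\binom r2}$. Consequently, there is an outcome outside $\mathcal{E}$ in which the number of copies of $K_r$ is at least
\[
\binom{|V'|}{r}\left(q^{-\binom r2}-q^{-s^2}\right).
\]
As $\binom r2\le\binom{s+1}{2}<s^2$, this is $\Omega(q^{sr-\binom r2})$. The last statement of the theorem follows from $2^{9/4}<4.76$.
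\end{proof}

\section{Large uniformity and the proof of Theorem \ref{large r}}\label{polar}

Fix $m$, $s$ and $r$ as in Theorem \ref{large r}, and put
\[
D=2m^2+mr+s,\qquad T=2D^m,\qquad M=\binom{m+1}{2}.
\]
Write vectors of $\F_q^{2m+2}$ as $(x,y)$, where $x=(x_0,\dots,x_m)$ and $y=(y_0,\dots,y_m)$. Let $Q(x,y)=x\cdot y$, and call $(x,y)$ and $(x',y')$ \emph{orthogonal} if $x\cdot y'+x'\cdot y=0$. The form $Q$ is nondegenerate, so it does not vanish identically on any subspace of dimension greater than $m+1$, even over $\overline{\F}_q$. Let
\[
\cQ=\{(x,y)\in\F_q^{2m+2}: x_0=1,\ Q(x,y)=0\},
\]
so that $|\cQ|=q^{2m}$. Our graph will be the orthogonality graph on a subset of $\cQ$.

For each of the $q^M$ skew-symmetric matrices $A$ of order $m+1$, let
\[
\Pi_A=\{(x,Ax):x_0=1\}.
\]
This is an affine space of dimension $m$ contained in $\cQ$, and its points are pairwise orthogonal. For $x\ne0$, the linear map $A\mapsto Ax$ has image $\{y:x\cdot y=0\}$. So every point of $\cQ$ lies in exactly $q^{M-m}$ of the sets $\Pi_A$.

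A \emph{block} is an $r$-subset of some $\Pi_A$ in which any $m+1$ points are linearly independent. A block is a clique, and it determines $A$. Hence there are $(1/r!-o(1))q^{M+mr}$ blocks. An $s$-subset of $\cQ$ is \emph{bad} if its linear span has dimension less than $m$. No block contains a bad set.

Choose random polynomials $P_1,\dots,P_m$ of degree at most $D$ on $\F_q^{2m+2}$, and let $X$ be the set of their common zeros in $\cQ$. By Lemma \ref{vanish}(ii), a given set of $j\le r$ points of $\cQ$ lies in $X$ with probability $q^{-mj}$.

\begin{lemma}\label{bad sets}
The expected number of bad sets contained in $X$ is $O(q^m)$.
\end{lemma}
\begin{proof}
Consider the bad sets whose span $U$ has dimension $j$, where $2\le j\le m-1$. We count them by choosing $j$ points that form a basis of $U$, and then the other $s-j$ points.

First suppose that $Q$ does not vanish identically on $U$. There are at most $q^{2mj}$ choices for the basis, and $|U\cap\cQ|\le2q^{j-2}$. After multiplying by the probability $q^{-ms}$, we see that these sets contribute $O(q^{\theta_1(j)})$ to the expectation, where
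\[
\theta_1(j)=mj-(s-j)(m+2-j).
\]

Now suppose that $Q$ vanishes on $U$. Once $i<j$ basis points have been chosen, the next one lies in their orthogonal complement. This has dimension $2m+2-i>m+1$, and so contains at most $2q^{2m-i}$ points of $\cQ$. Also $|U\cap\cQ|=q^{j-1}$. These sets contribute $O(q^{\theta_2(j)})$, where
\[
\theta_2(j)=mj-\binom j2-(s-j)(m+1-j).
\]

Both $\theta_1$ and $\theta_2$ are increasing for $2\le j\le m-1$. The hypothesis $m(m+1)\le3(s+1)$ gives
\[
\theta_1(m-1)=m+m(m+1)-3(s+1)\le m
\]
and
\[
\theta_2(m-1)=\frac{m^2+5m-2}{2}-2(s+1)\le m-\frac{(m-2)(m-3)}{6}\le m.\qedhere
\]
\end{proof}

\begin{lemma}\label{good X}
There are positive constants $\gamma$ and $C$ such that, for every large $q$, some choice of $X$ has the following properties.
\begin{enumerate}
\item[(i)] For any $m$ linearly independent points of $\cQ$, at most $T$ points of $X$ are orthogonal to all of them. In particular, $|X\cap\Pi_A|\le T$ for every $A$.
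\item[(ii)] The set $X$ contains at least $\gamma q^M$ blocks.
\item[(iii)] The set $X$ has at most $Cq^m$ points and contains at most $Cq^m$ bad sets.
\end{enumerate}
\end{lemma}
\begin{proof}
The orthogonal complement of $m$ linearly independent vectors has dimension $m+2$, so $Q$ does not vanish identically on it. Inside this complement, the equations $x_0=1$ and $Q=0$ therefore define a set of dimension at most $m$ and degree at most $2$. By Lemma \ref{cut} and a union bound, (i) fails with probability $O(q^{2m^2-D-1})=o(q^{-mr})$.

Let $B$ be the number of blocks in $X$ if (i) holds, and let $B=0$ otherwise. Each block lies in $X$ with probability $q^{-mr}$, so $\mathbb{E}B=(1/r!-o(1))q^M$. On the other hand, we always have $B\le T^rq^M$. With $\gamma=1/(3\cdot r!)$, it follows that $B\ge\gamma q^M$ with probability at least $\gamma/T^r$. In that case (i) and (ii) both hold.

Finally, $\mathbb{E}|X|=q^m$. By Lemma \ref{bad sets} and Markov's inequality, (iii) fails with probability less than $\gamma/T^r$ when $C$ is large enough.
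\end{proof}

It remains to remove the bad sets while keeping a positive proportion of the blocks.

\begin{proof}[Proof of Theorem \ref{large r}]
Fix $X$ as in Lemma \ref{good X}. By (i), each point lies in at most $T^rq^{M-m}$ blocks of $X$. Let $L=\lceil 2sCT^r/\gamma\rceil$, and call a point \emph{heavy} if it lies in more than $L$ bad subsets of $X$. There are at most $sCq^m/L$ heavy points, so at least $\gamma q^M/2$ blocks of $X$ contain no heavy point.

Select each point of $X$ independently with probability $p=1/(2rL)$. Then discard every point that belongs to a bad set all of whose points were selected. Let $X'$ be the set that remains.

Consider a block $R\subseteq X$ with no heavy point. It meets at most $rL$ bad subsets of $X$, and each of these has a point outside $R$. Therefore
\[
\mathbb{P}(R\subseteq X')\ge p^r(1-rLp)=p^r/2.
\]
So we can choose $X'$ to contain $\Omega(q^M)$ blocks.

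Let $G$ be the graph on $X'$ in which distinct points are adjacent when they are orthogonal. Since $X'$ contains no bad set, any $s$ of its points include $m$ linearly independent ones. By (i) they have at most $T<t$ common neighbors, and so $G$ is $K_{s,t}$-free. It has $O(q^m)$ vertices and $\Omega(q^{m(m+1)/2})$ copies of $K_r$. Together with \eqref{sandwich}, this proves the theorem.
\end{proof}

\end{document}
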